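\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\ld}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Energy-critical waves in stratified media]{On the energy-critical nonlinear wave equation\\ in rough stratified media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing quintic wave equation on $\R^3$ with coefficients that depend on one variable. We prove global well-posedness for all finite energy data, assuming only that the coefficients have one-sided limits at each point. If they are also constant on each side of a slab, then every solution scatters, even when the slab is a waveguide. The proof rests on a global Strichartz estimate without loss, valid for arbitrary bounded measurable layers, and on a perturbative comparison with two-layer media.
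\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlinear waves in a stratified medium}
This paper concerns the defocusing quintic wave equation in a medium whose properties vary with depth:
\begin{equation}\label{NLW}
\begin{cases}
\rho(z)\dd_t^2u-\Div\big(a(z)\nabla u\big)+\beta(z)u^5=0\\
(u,\dd_tu)|_{t=0}=\phi,
\end{cases}
\qquad x=(y,z)\in\R^2\times\R .
\end{equation}
Here $u$ is real-valued, $\phi\in\HH:=\dot H^1(\R^3)\times L^2(\R^3)$, and the coefficients are measurable with
\begin{equation}\label{ell}
\Lambda^{-1}\le\rho,a,\beta\le\Lambda .
\end{equation}
The linear part is the classical model for sound in the ocean and in layered rock \cite{Wil,Wed}. The conserved energy
\[
E=\int_{\R^3}\Big(\frac\rho2(\dd_tu)^2+\frac a2|\nabla u|^2+\frac\beta6u^6\Big)dx
\]
is unchanged when the solution and the medium are dilated together. Thus \eqref{NLW} is energy-critical.

We begin with what is known. For constant coefficients, global well-posedness is due to Struwe \cite{Str}, Grillakis \cite{Gri}, and Shatah and Struwe \cite{SS}. Scattering and uniform space-time bounds were obtained in \cite{BS,BG}. Smooth variable coefficients were treated in \cite{Kap,IM}. Burq, Lebeau, and Planchon \cite{BLP} proved global well-posedness in smooth domains, where reflection produces a Lipschitz metric; see also \cite{BP2,BSS}. Scattering is known outside star-shaped obstacles \cite{BSS} and outside certain weakly trapping ones \cite{LL}.

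All of these results use scale-invariant Strichartz estimates, and rough coefficients are a real obstruction to such estimates. The full range holds locally in time for $C^{1,1}$ metrics \cite{Smi,Tat} and fails below this regularity \cite{SmSo,ST}. H\"older continuous media can even confine waves near a point \cite{CZ}. Positive results below $C^{1,1}$ are available for structured coefficients: see \cite{BP1} for the one-dimensional Schr\"odinger equation with BV coefficients, \cite{FS,FM} for structured Lipschitz coefficients, and \cite{LS} for local smoothing with separated BV coefficients and in stratified media. Scattering faces a second obstruction, since a slow layer traps waves for all time by total internal reflection.

We show that neither obstruction matters for \eqref{NLW}. A function on $\R$ is \emph{regulated} if it has one-sided limits at every point. Continuous functions and functions of bounded variation are regulated. We write $\vec u=(u,\dd_tu)$ and $S(I)=L^5(I;L^{10}(\R^3))$.

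\begin{theorem}\label{THM:1}
Let $\rho,a,\beta$ be regulated functions satisfying \eqref{ell}.

\noindent\textup{(i) (global well-posedness).} For every $\phi\in\HH$, the problem \eqref{NLW} has a unique solution with $\vec u\in C(\R;\HH)$ and $u\in S(I)$ for all bounded intervals $I$. It depends continuously on $\phi$.

\noindent\textup{(ii) (scattering).} Suppose also that the coefficients are constant on $(-\infty,-R_0)$ and on $(R_0,\infty)$ for some $R_0$. Then
\[
\|u\|_{S(\R)}\le C(E),
\]
where $C(E)$ depends only on the energy and the medium. Moreover, there are solutions $u_\pm$ of the linear equation such that $\|\vec u(t)-\vec u_\pm(t)\|_\HH\to0$ as $t\to\pm\infty$.
\end{theorem}

No modulus of continuity, monotonicity, or non-trapping condition is imposed. The jumps may be dense and the total variation may be infinite. The underlying linear estimate needs no regularity at all.

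\begin{theorem}\label{THM:2}
Let $\rho,a$ be measurable functions of $z$ satisfying \eqref{ell}. If $\rho\dd_t^2u-\Div(a\nabla u)=F$, then
\[
\|u\|_{S(\R)}+\sup_t\|\vec u(t)\|_\HH\le C(\Lambda)\big(\|\vec u(0)\|_\HH+\|F\|_{L^1_tL^2_x}\big).
\]
\end{theorem}

The proof of Theorem \ref{THM:2} uses only the dispersion coming from rotations of $\R^2_y$, which gives decay like $|t|^{-1/2}$. This is just enough, because $(5,10)$ is a sharp admissible pair for two-dimensional waves. The absence of any room is the main difficulty in Theorem \ref{THM:1}: a wide guided beam could have a large $S$-norm without concentrating anywhere. We exclude this by showing that the decay is $o(|t|^{-1/2})$ on average in time, uniformly over all dilations of the medium. We then run the induction on energy of Bahouri and G\'erard \cite{BG} and Kenig and Merle \cite{KM}. At very small and very large scales, the equation is a perturbation of a two-layer problem, which has a Morawetz estimate. At intermediate scales, we use a virial identity along the layers.

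\begin{remark}
Several techniques are borrowed. Combining dispersion in the Euclidean variables with Sobolev embedding in the others goes back to \cite{TV} for product spaces; our operator is not a product. Lemma \ref{LEM:av} is a form of spectral averaging \cite{BirS}. The atomic summation in Proposition \ref{PROP:inv} is taken from \cite{KT}. Comparison with limiting geometries is used in \cite{IPS}, and Pausader \cite{Pau} used a virial identity in a direction orthogonal to the momentum.
\end{remark}

\begin{remark}
For merely measurable coefficients, Theorem \ref{THM:2} gives local well-posedness of \eqref{NLW} and scattering for small data (Lemma \ref{LEM:LWP}). We do not know whether large solutions are global in that generality.
\end{remark}

\section{Preliminary results}\label{SEC:2}

Make the bi-Lipschitz change of variable $z\mapsto\int_0^za^{-1}$ and multiply the equation by $a$. Renaming $(a\rho,a^2,a\beta)$ as $(\rho,b,\beta)$ and enlarging $\Lambda$, we arrive at
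\begin{equation}\label{NLW2}
\rho\,\dd_t^2u-\dd_z^2u-b\,\Delta_yu+\beta u^5=0,\qquad \Lambda^{-1}\le\rho,b,\beta\le\Lambda .
\end{equation}
This preserves the hypotheses and conclusions of both theorems. We call $m=(\rho,b,\beta)$ a \emph{medium} and write $E_m$ for the energy. Convergence of media is in $L^1_{\rm loc}(\R)$. A medium is \emph{flat} if it is constant on each side of some point. The symmetries
\begin{equation}\label{sym}
u\mapsto r^{1/2}u(rt,x_0+rx),\qquad m\mapsto m(z_0+r\,\cdot),\qquad x_0=(y_0,z_0),\quad r>0,
\end{equation}
preserve \eqref{NLW2}, the energy, and the $S$-norm.

Fix a medium $m_0$ as in Theorem \ref{THM:1}\,(ii), and let $\M$ be the closure of the set of its rescalings $m_0(z_0+r\,\cdot)$.

\begin{lemma}\label{LEM:M}
The set $\M$ is compact and invariant under \eqref{sym}. If $|z_n|+|\log r_n|\to\infty$, then all limit points of $m_0(z_n+r_n\,\cdot)$ are flat. In particular, each $m\in\M$ is flat or is a rescaling of $m_0$. Finally, for each $N$ there is $C(N)$ such that every $m\in\M$ has oscillation at most $1/N$ on each component of the complement of some set of at most $C(N)$ points.
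\end{lemma}

\begin{proof}
Pass to a subsequence along which $z_n$ and $r_n$ converge in the extended sense. If $r_n\to0$ and $z_n\to z_*\in\R$, a further subsequence converges to a flat medium with values among $m_0(z_*\pm)$. If $r_n\to\infty$ or $|z_n|\to\infty$, the rescaled slab shrinks to a point or escapes, and the same holds with the values $m_0(\pm\infty)$. Otherwise the limit is a rescaling of $m_0$. The last assertion holds for $m_0$ because $m_0$ is regulated and constant outside a bounded interval. It is invariant under rescaling and trivial for flat media.
\end{proof}

For any medium, let $L=-\rho^{-1}(\dd_z^2+b\Delta_y)$, a self-adjoint operator on $L^2(\rho\,dx)$. The Fourier transform in $y$ decomposes it into the operators
\[
L(\sigma)=-\rho^{-1}\dd_z^2+\sigma c^2\quad\text{on }L^2(\R,\rho\,dz),\qquad\sigma=|\xi|^2,\quad c^2=b/\rho .
\]
Pairing $L(\sigma)v$ with $\sigma v$ shows that $D(L)=H^2(\R^3)$ and $\|\nabla^2u\|_2\les\|Lu\|_2$.

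Integral kernels are always taken with respect to the weight $\rho$. Let $G_z\in H^1(\R)$ solve $-G_z''+(\sigma b+\rho)G_z=\delta_z$. For $f\in C_c(\R)$, the kernel of $f(L(\sigma))$ is
\begin{equation}\label{ker}
f(L(\sigma))(z,z')=\big\langle(1+L(\sigma))^2f(L(\sigma))G_{z'},G_z\big\rangle .
\end{equation}
It vanishes for large $\sigma$, and it is bounded in $H^2_z(\R)$ uniformly in $\sigma\ge0$ and $z'$.

If $m_n\to m$, then $L_nv\to Lv$ in $L^2$ for $v\in H^2$. Hence the resolvents converge strongly, and so $f(L_n)\to f(L)$ strongly for $f\in C_c(\R)$. The same holds for $L_n(\sigma)$. Since $G_z$ also converges in $H^1$, the value \eqref{ker} is continuous in $m$.

Fix $0\le\chi\in C_c^\infty((\frac12,2))$ with $\sum_{\ld\in2^{\mathbb Z}}\chi(s/\ld)=1$ for $s>0$. Set $P_\ld=\chi(\sqrt L/\ld)$ and $u_\ld=P_\ld u$.

\section{Measurable media}

In this section $m$ is an arbitrary medium, and constants depend on $m$ only through $\Lambda$.

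\subsection{A dispersive estimate}
We first exchange the roles of the horizontal frequency and the spectral parameter. For $w\in\R$, let $A_w=c^{-1}(w-L(0))c^{-1}$. This operator is self-adjoint on $L^2(\rho\,dz)$, and $\dd_wA_w=c^{-2}$ is bounded and strictly positive.

\begin{lemma}\label{LEM:av}
For $f,g\in C_c^\infty(\R)$, we have
\[
\int g(\sigma)f(L(\sigma))\,d\sigma=\int f(w)\,c^{-1}g(A_w)c^{-1}\,dw .
\]
\end{lemma}

\begin{proof}
We may take $g$ real. For $\eps>0$, the semigroup $e^{isA_{w+i\eps}}$, $s\ge0$, is contractive and decays exponentially. Since $L(\sigma)-w-i\eps=c(\sigma-A_{w+i\eps})c$, we have
\[
\int g(\sigma)(L(\sigma)-w-i\eps)^{-1}d\sigma=i\,c^{-1}\int_0^\infty\widehat g(s)e^{isA_{w+i\eps}}ds\;c^{-1},
\]
where $\widehat g(s)=\int e^{-is\sigma}g(\sigma)d\sigma$. As $\eps\to0$, the imaginary part of the right-hand side converges in norm, uniformly in $w$, to $\pi c^{-1}g(A_w)c^{-1}$. Multiply by $f(w)/\pi$, integrate in $w$, and use Stone's formula.
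\end{proof}

Let $\psi\in C_c^\infty((0,\infty))$ and $f_t(w)=\psi(\sqrt w)e^{-it\sqrt w}$. The kernel of $f_t(L)$ is $K(t,y-y';z,z')$, where $K=\sum_{\mu\les1}K_\mu$, the sum is dyadic, and
\begin{equation}\label{Kmu}
K_\mu(t,y;z,z')=\frac1{4\pi}\int_0^\infty\chi(\sqrt\sigma/\mu)\,J_0(|y|\sqrt\sigma)\,f_t(L(\sigma))(z,z')\,d\sigma .
\end{equation}
Recall that the Bessel function can be written as $J_0(s)=\sum_\pm a_\pm(s)e^{\pm is}$, with $|a_\pm^{(k)}(s)|\les_k\jb s^{-1/2-k}$ and $a_\pm(s)=\gamma_\pm s^{-1/2}+O(s^{-3/2})$ as $s\to\infty$.

\begin{proposition}\label{PROP:disp}
With $Y=\jb{\mu|y|}$, we have
\begin{equation}\label{D1}
|K_\mu|\les Y^{-1/2}\min\Big\{\mu^2,\Big(\frac Y{\mu^2|t|}\Big)^2\Big\}\les\mu^{1/2}|t|^{-1/2}.
\end{equation}
Consequently, for $2\le r\le\infty$,
\begin{equation}\label{D2}
\big\|\psi(\sqrt L)e^{-it\sqrt L}\big\|_{L^{r'}\to L^r}\les\jb t^{-(\frac12-\frac1r)} .
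\end{equation}
\end{proposition}

\begin{proof}
The bound $\mu^2Y^{-1/2}$ follows from \eqref{ker} and \eqref{Kmu}. For the other bound, let $g(\sigma)=\chi(\sqrt\sigma/\mu)J_0(|y|\sqrt\sigma)$. Write $g=\sum_\pm g_\pm e^{\pm i|y|h}$, where $g_\pm(\sigma)=\chi(\sqrt\sigma/\mu)a_\pm(|y|\sqrt\sigma)$ and $h$ is $\sqrt\sigma$ times a real cutoff to $\sigma\sim\mu^2$.

Duhamel's formula gives $\|\dd_w^ke^{isA_w}\|\les|s|^k$. Hence $\|\dd_w^k\varphi(A_w)\|\les\int|s|^k|\widehat\varphi(s)|ds$ for $\varphi\in C_c^\infty$, and so
\[
\|\dd_w^kg_\pm(A_w)\|\les Y^{-1/2}\mu^{-2k},\qquad\|\dd_w^kh(A_w)\|\les\mu^{1-2k}.
\]
Duhamel's formula for $e^{\pm i|y|h(A_w)}$ then yields $\|\dd_w^kg(A_w)\|\les Y^{-1/2}(Y/\mu^2)^k$ for $k\le2$. Apply Lemma \ref{LEM:av} and integrate by parts twice in $w$. This bounds the norm of $K_\mu(t,y)$, as an operator on $L^2(\R)$, by $Y^{-1/2}(Y/(\mu^2|t|))^2$.

To obtain a pointwise bound, let $B=1+L(0)=(1+L(\sigma))-\sigma c^2$. Then $BK_\mu B$ is a sum of four operators of the form \eqref{Kmu}, with extra factors $(1+w)^j$ in $f_t$ and $\sigma^l$ in $g$, and possibly with $c^2$ on either side. It therefore obeys the same operator bound. Since $B^{-1}$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$, the first inequality in \eqref{D1} follows.

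The second inequality follows from $\min\{p,q\}\le p^{3/4}q^{1/4}$. Summing in $\mu$ gives $|K|\les\jb t^{-1/2}$, and interpolation with the $L^2$-bound gives \eqref{D2}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}
Let $\dd_t^2u+Lu=F$ on an interval $I\ni t_0$, and set
\[
A=\|\vec u(t_0)\|_\HH+\|F\|_{L^1(I;L^2)},\qquad\alpha_\ld=\|P_\ld\vec u(t_0)\|_\HH+\|P_\ld F\|_{L^1(I;L^2)} .
\]
The spectral theorem gives $\sup_I\|\vec u\|_\HH\les A$. Together with Minkowski's inequality, it also gives $\sum_\ld\alpha_\ld^2\les A^2$. By \eqref{D2}, the $TT^*$ argument, the Hardy-Littlewood-Sobolev inequality, and \eqref{sym},
\begin{equation}\label{S1}
\|u_\ld\|_{L^q(I;L^r)}\les\ld^{\frac12-\frac1q-\frac3r}\alpha_\ld,\qquad\frac2q+\frac1r\le\frac12,\quad4<q<\infty .
\end{equation}

Expand $u^5$ into products $u_{\ld_1}\cdots u_{\ld_5}$ with $\ld_1\le\dots\le\ld_5$. Apply H\"older's inequality with $(\frac1q,\frac1r)=(\frac6{25},\frac1{50})$ for the first factor, $(\frac4{25},\frac9{50})$ for the last, and $(\frac15,\frac1{10})$ for the others. Then \eqref{S1} and Schur's test give
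\begin{equation}\label{S2}
\begin{split}
\|u\|_{S(I)}^5=\|u^5\|_{L^1L^2}&\les\sup_\ld\|u_\ld\|_{S(I)}^3\sum_{\ld_1\le\ld_5}\Big(\frac{\ld_1}{\ld_5}\Big)^{1/5}\log^3\Big(\frac{2\ld_5}{\ld_1}\Big)\alpha_{\ld_1}\alpha_{\ld_5}\\
&\les A^2\sup_\ld\|u_\ld\|_{S(I)}^3 .
\end{split}
\end{equation}
Since $\|u_\ld\|_{S(I)}\les A$ by \eqref{S1}, this proves Theorem \ref{THM:2}.\qed

\subsection{Local theory and perturbation of the medium}
A \emph{solution} of \eqref{NLW2} on $I$ satisfies the Duhamel formula, has $\vec u\in C(I;\HH)$, and has finite $S$-norm on compact subintervals. The next lemma follows in the usual way from Theorem \ref{THM:2} and the inequality
\[
\|u^5-v^5\|_{L^1L^2}\les(\|u\|_S+\|v\|_S)^4\|u-v\|_S .
\]
One uses a contraction argument and, for (ii), a subdivision of $I$ into intervals on which $\|v\|_S$ is small.

\begin{lemma}\label{LEM:LWP}
\textup{(i)} Each $\phi\in\HH$ has a unique maximal solution. It conserves the energy and the momentum $\int\rho\,\dd_tu\nabla_yu\,dx$. If its $S$-norm is finite in one time direction, then it is global and scatters in that direction. If $\|\phi\|_\HH$ is small, then $\|u\|_{S(\R)}\les\|\phi\|_\HH$.

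\noindent\textup{(ii)} Let $v$ satisfy \eqref{NLW2} on $I\ni0$ up to an error $e$, with $\|v\|_{S(I)}\le A$. If
\[
\|\phi-\vec v(0)\|_\HH+\|e\|_{L^1(I;L^2)}\le\eps\le\eps_0(A),
\]
then the solution $u$ with data $\phi$ exists on $I$, and $\|u-v\|_{S(I)}+\sup_I\|\vec u-\vec v\|_\HH\le C(A)\eps$.
\end{lemma}

\begin{lemma}\label{LEM:conv}
Let $m_n\to m$ and $\phi_n\to\phi$ in $\HH$. Suppose that the solution $U$ in the medium $m$ with data $\phi$ has finite $S(I)$-norm, where $I\ni0$ may be unbounded. Then, for large $n$, the solution $u_n$ in the medium $m_n$ with data $\phi_n$ exists on $I$. Moreover, $u_n\to U$ in $S(I)$, and $\vec u_n\to\vec U$ in $C(J;\HH)$ for compact $J\subset I$.
\end{lemma}

\begin{proof}
We first prove the corresponding statement, with $I=\R$, for the linear solutions $v_n$ and $v$ with the same data $\phi$. By Theorem \ref{THM:2}, we may take $\phi\in C_c^\infty$. Then $\dd_t^2v,\Delta_yv\in C(\R;L^2)$. Hence $v$ solves the linear equation in the medium $m_n$ with the error
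\[
(\rho_n-\rho)\dd_t^2v-(b_n-b)\Delta_yv\longrightarrow0\quad\text{in }L^1_{\rm loc}(\R;L^2).
\]
This gives convergence on bounded intervals. In every medium we have $\|P_\ld\phi\|_\HH\les_\phi\min(\ld,\ld^{-1})$, where for small $\ld$ we use the rescaled form of \eqref{D2} at $t=0$. Also, \eqref{D2} gives $\|P_\ld v_n(t)\|_{10}\les_{\ld,\phi}|t|^{-2/5}$. Thus $\|v_n\|_{S(|t|>T)}\to0$ as $T\to\infty$, uniformly in $n$. This proves the linear statement.

Now let $V_n$ solve $\dd_t^2V_n+L_nV_n=-\rho^{-1}\beta U^5$ with data $\phi$. The linear statement, Duhamel's formula, and dominated convergence show that $V_n\to U$ in the two senses above. Hence $V_n$ satisfies \eqref{NLW2} in the medium $m_n$ up to an error tending to zero in $L^1(I;L^2)$. Apply Lemma \ref{LEM:LWP}\,(ii).
\end{proof}

\section{Concentration in regulated media}

From now on $m\in\M$, and constants may depend on $m_0$.

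\subsection{Improved decay on average}
Let $K$ be the kernel from \eqref{Kmu} with $\psi=\chi^2$.

\begin{proposition}\label{PROP:mean}
Uniformly in $m\in\M$ and $z'\in\R$, we have
\[
\int_{T\le|t|\le2T}\sup_{y,z}|K(t,y;z,z')|\,dt=o(T^{1/2})\qquad\text{as }T\to\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{D1}, it suffices to treat one $K_\mu$, and constants may depend on $\mu$. Let $\eps>0$. For $|y|\le\eps T$, \eqref{D1} gives $|K_\mu|\les\eps^{3/2}T^{-1/2}+T^{-2}$. For $|y|\ge\eps T$, the asymptotics of $J_0$ give
\[
|K_\mu|\les(\eps T)^{-1/2}\sup_{s,z}|W|+(\eps T)^{-3/2},
\]
where
\[
W(t,s;z,z')=\int e^{is\kappa}\chi(\kappa/\mu)\kappa^{1/2}f_t(L(\kappa^2))(z,z')\,d\kappa .
\]
For fixed $z'$, this function solves $\rho\dd_t^2W-\dd_z^2W-b\dd_s^2W=0$ on $\R^{1+2}$. The functions $W$, $\dd_tW$, and $\dd_t^2W$ are uniformly bounded in $H^2(\R^2_{s,z})$. By the Gagliardo-Nirenberg and H\"older inequalities, it is enough to prove that, uniformly in $m$ and $z'$,
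\begin{equation}\label{W6}
\frac1T\int_{|t|\le2T}\iint|W|^6\,ds\,dz\,dt\longrightarrow0 .
\end{equation}

\smallskip\noindent\textbf{Step 1: a fixed depth.} We claim that
\[
\Phi(m,T;z,z'):=\frac1T\iint e^{-t^2/T^2}|W(t,s;z,z')|^4\,ds\,dt\longrightarrow0
\]
uniformly in $m,z,z'$. By \eqref{ker} and the spectral theorem for $\sqrt{L(\kappa^2)}$, we can write
\[
W=\iint e^{i(s\kappa-t\tau)}\,\nu_{z,z'}(\kappa;d\tau)\,d\kappa .
\]
The measures $\nu_{z,z'}(\kappa;\cdot)$ have uniformly bounded mass, and their atoms are eigenvalues of $\sqrt{L(\kappa^2)}$. They satisfy $\nu_{z,z}\ge0$ and $|\nu_{z,z'}|\le\frac12(\nu_{z,z}+\nu_{z',z'})$. They are real, because $L(\kappa^2)$ commutes with complex conjugation. Plancherel's theorem gives
\begin{equation}\label{Phi}
\Phi=C\int_{\kappa_4=\kappa_1-\kappa_2+\kappa_3}\int e^{-\frac{T^2}4(\tau_1-\tau_2+\tau_3-\tau_4)^2}\prod_{j=1}^4\nu_{z,z'}(\kappa_j;d\tau_j)\,d\kappa_1d\kappa_2d\kappa_3 .
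\end{equation}
The exponential is positive. Thus $\Phi(m,T;z,z')$ is at most the analogous quantity for the function $\frac12(W(\cdot\,;z,z)+W(\cdot\,;z',z'))$. By the triangle inequality in $L^4$ and the translation invariance of $\M$, it suffices to consider $z=z'=0$.

By \eqref{Phi}, $\Phi(m,T;0,0)$ is non-increasing in $T$. Its limit is the mass of the set $\{\tau_1-\tau_2+\tau_3-\tau_4=0\}$. By Fubini's theorem, only the atoms of the four measures contribute to this mass, so it vanishes by Lemma \ref{LEM:res} in the appendix. For fixed $T$, the function $\Phi(m,T;0,0)$ is continuous in $m$, by the continuity of \eqref{ker} and dominated convergence. Since $\M$ is compact, Dini's theorem proves the claim.

\smallskip\noindent\textbf{Step 2: all depths.} Fix a large $N$ and let $I_n=[nN,(n+1)N]$. Call $n$ \emph{good} if $m$ has oscillation at most $1/N$ on the tripled interval $3I_n$. By Lemma \ref{LEM:M}, at most $4C(N)$ indices are not good. Since $W$ is bounded, Step 1 shows that their contribution to \eqref{W6} tends to zero.

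Let $w_n(t)$ be the sum of the $L^2(\R\times3I_n)$-norms of $W$, $\dd_tW$, $\nabla_{s,z}W$, $\dd_t^2W$, and $\dd_s^2W$. Then $\sum_nw_n(t)^2\les1$. For good $n$, take a cutoff $\zeta_n(z)$ supported in $3I_n$, equal to one on $I_n$, with $|\zeta_n^{(k)}|\les N^{-k}$. The function $\zeta_nW$ solves a wave equation with constant coefficients and a source of $L^2$-norm $O(w_n(t)/N)$. Its $s$-frequencies lie in $[\mu/2,2\mu]$, so its $\dot H^{1/2}\times\dot H^{-1/2}$-norm is $O(w_n(t))$.

Let $J$ be a time interval of length $N$. Apply the classical $L^6(\R^{1+2})$ Strichartz estimate \cite{KT} and average over the initial time in $J$. This gives
\[
\|W\|_{L^6(J\times\R\times I_n)}\les\frac1N\int_Jw_n(t)\,dt .
\]
The right-hand side is bounded in $\ell^2_n\subset\ell^6_n$. Hence the good indices contribute $O(1/N)$ to \eqref{W6} when $T\ge N$. Letting $T\to\infty$ and then $N\to\infty$ proves \eqref{W6}.
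\end{proof}

\subsection{An inverse Strichartz inequality}

\begin{proposition}\label{PROP:inv}
Given $A,\eta>0$, there is $\eta'>0$ with the following property. Let $m\in\M$, and let $\dd_t^2u+Lu=F$ on $I\ni t_0$, with
\[
\|\vec u(t_0)\|_\HH+\|F\|_{L^1(I;L^2)}\le A\qquad\text{and}\qquad\|u\|_{S(I)}\ge\eta .
\]
Then $\ld^{-1/2}|u_\ld(t,x)|\ge\eta'$ for some $\ld$ and some $(t,x)\in I\times\R^3$.
\end{proposition}

\begin{proof}
Let $X=L^{10/9}(\R^3)$ and
\[
B_j(G,G')=\iint_{2^j\le|t-s|<2^{j+1}}\big\langle\chi^2(\sqrt L)e^{-i(t-s)\sqrt L}G(s),G'(t)\big\rangle\,ds\,dt .
\]
We first show that there are $\delta_{j_0}\to0$ as $j_0\to\infty$, independent of $m$, such that
\begin{equation}\label{tail}
\sum_{j\ge j_0}|B_j(G,G')|\le\delta_{j_0}\|G\|_{L^{5/4}_tX}\|G'\|_{L^{5/4}_tX}.
\end{equation}

Let $\eps>0$, and take $j\ge j_0$ with $j_0$ large. Proposition \ref{PROP:mean} bounds $B_j$ by $\eps2^{j/2}$ on $L^1_tL^1_x\times L^\infty_tL^1_x$. Since $K$ is symmetric in $(z,z')$, the same bound holds on $L^\infty_tL^1_x\times L^1_tL^1_x$, and hence on $L^2_tL^1_x\times L^2_tL^1_x$. The norm of $B_j$ on $L^2_{t,x}\times L^2_{t,x}$ is $O(2^j)$. By interpolation, its norm on $L^2_tX\times L^2_tX$ is $O(\eps^{4/5}2^{3j/5})$.

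Using the decreasing rearrangement of $\|G(t)\|_X$, write $G=\sum_{k\in\mathbb Z}G_k$. Here $G_k$ is supported on a set of times of measure at most $2^k$, and
\[
\|G_k\|_{L^\infty_tX}\le d_k2^{-4k/5},\qquad\|d\|_{\ell^2}\le\|d\|_{\ell^{5/4}}\les\|G\|_{L^{5/4}_tX}.
\]
Decompose $G'$ in the same way. The preceding bound and \eqref{D2} with $r=10$ give
\[
|B_j(G_k,G'_l)|\les d_kd'_l\,2^{-\frac45(k+l)}\min\Big\{\eps^{\frac45}2^{\frac35j+\frac12(k+l)},\ 2^{\frac35j+\min(k,l)},\ 2^{-\frac25j+k+l}\Big\}.
\]
We have $\sum_j\min\{p2^{3j/5},q2^{-2j/5}\}\les p^{2/5}q^{3/5}$. Thus the sum over $j\ge j_0$ is at most a constant times
\[
d_kd'_l\min\{\eps^{8/25},2^{-|k-l|/5}\}\le d_kd_l'\,\eps^{4/25}2^{-|k-l|/10}.
\]
Summing in $k$ and $l$ proves \eqref{tail}.

By \eqref{S2} and \eqref{sym}, we may assume that $\|u_1\|_{S(I)}\ge\eta_1(A,\eta)>0$. Let $G=|u_1|^8u_1\|u_1(t)\|_{10}^{-5}\mathbf 1_I$. Then
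\[
\iint u_1G\,dx\,dt=\|u_1\|_{S(I)}^5,\qquad\|G\|_{L^{5/4}_tX}=\|u_1\|_{S(I)}^4\les A^4 .
\]
By \eqref{S1} with $(q,r)=(5,\infty)$, we also have
\[
\|G\|_{L^2_{t,x}}^2\le\int_I\|u_1(t)\|_\infty^8\,dt\les A^5\|u_1\|_{L^\infty(I\times\R^3)}^3 .
\]
Insert Duhamel's formula for $u_1$, and use the Cauchy-Schwarz inequality and \eqref{tail}. Taking the supremum over subintervals $J\subset I$, we obtain
\[
\eta_1^{10}\les A^2\sup_J\Big\|\int_Je^{it\sqrt L}P_1G(t)\,dt\Big\|_2^2\les A^2\Big(\delta_{j_0}A^8+2^{j_0}A^5\|u_1\|_{L^\infty(I\times\R^3)}^3\Big).
\]
Choosing $j_0$ large gives the desired lower bound.
\end{proof}

\section{Large data theory}

Let $\Sigma(E)$ be the supremum of $\|u\|_{S(I)}$ over all $m\in\M$, all compact intervals $I$, and all solutions on $I$ with energy at most $E$. Set
\[
E_c=\sup\{E:\Sigma(E)<\infty\}.
\]
By Lemma \ref{LEM:LWP}, $E_c>0$. Our goal is to show that $E_c=\infty$, so we assume that $E_c<\infty$. Call $(m,\phi)\in\M\times\HH$ a \emph{critical pair} if $E_m(\phi)=E_c$ and the maximal solution has infinite $S$-norm in both time directions.

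\subsection{Compactness of critical pairs}

\begin{lemma}\label{LEM:PS}
Let $u_n$ be solutions in media $m_n\in\M$ on compact intervals $I_n\ni t_n$. Suppose that $\limsup E_{m_n}(\vec u_n)\le E_c$, and that the $S$-norms of $u_n$ on the two components of $I_n\setminus\{t_n\}$ both tend to infinity. Then, after applying symmetries \eqref{sym}, a subsequence of $(m_n,\vec u_n(t_n))$ converges in $\M\times\HH$ to a critical pair.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Apply Proposition \ref{PROP:inv} on an interval with left endpoint $t_n$ on which the $S$-norm of $u_n$ is one. After a time translation and a symmetry, we have
\[
t_n\le0,\qquad\|u_n\|_{S([t_n,0])}\le1,\qquad|P_1u_n(0,0)|\ge\eta',
\]
where $P_1$ refers to $m_n$. We may assume that $m_n\to m$ and $\vec u_n(0)\rightharpoonup\phi$.

We claim that $\phi\ne0$. For $g\in L^2$, the pairing $\langle P_1u_n(0),g\rangle$ equals the Dirichlet form of $L_n$ evaluated at $u_n(0)$ and $L_n^{-1}P_1g$. The latter functions converge in $L^2$ and are bounded in $H^2$, so they converge in $H^1$. If $\phi=0$, it follows that $P_1u_n(0)\rightharpoonup0$. This sequence is bounded in $H^2$, so it tends to zero pointwise, which is a contradiction.

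Let $\omega_n=\vec u_n(0)-\phi$. Weak convergence and the Brezis-Lieb lemma give
\[
E_{m_n}(\vec u_n(0))=E_m(\phi)+E_{m_n}(\omega_n)+o(1).
\]
Suppose that $\omega_n\not\to0$. Along a subsequence, both terms on the right then stay below $E_c$ by a fixed amount. Let $U$ be the solution with data $\phi$ in $m$, and let $v_n,w_n$ be the solutions with data $\phi,\omega_n$ in $m_n$. They are global with bounded $S(\R)$-norms, and $v_n\to U$ in $S(\R)$ by Lemma \ref{LEM:conv}.

The sequence $w_n$ is precompact in $L^5_{\rm loc}(\R^{1+3})$. Any limit has bounded energy and finite $S$-norm, and it is a weak solution in the medium $m$ with zero data. It therefore vanishes, by uniqueness for the linear equation and Lemma \ref{LEM:LWP}. Interpolating with the $S$-bound, we get $w_n\to0$ in $L^4_tL^8_x$ on compact sets. Approximating $U$ in $S(\R)$ by test functions, we conclude that
\[
\|v_n^4w_n\|_{L^1L^2}+\|v_nw_n^4\|_{L^1L^2}\longrightarrow0 .
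\]
Lemma \ref{LEM:LWP}\,(ii), applied to $v_n+w_n$, now bounds $\|u_n\|_{S(I_n)}$. This is a contradiction.

Hence $\vec u_n(0)\to\phi$ strongly. By Lemma \ref{LEM:conv}, the maximal solution $U$ has infinite $S$-norm in both directions, so $(m,\phi)$ is critical. Choose $t_*<0$ in the lifespan of $U$ with $\|U\|_{S([t_*,0])}>2$. Lemma \ref{LEM:conv} shows that $t_n\ge t_*$ for large $n$. Along a subsequence, $t_n\to t_\infty$ and $\vec u_n(t_n)\to\vec U(t_\infty)$.
\end{proof}

Since $\Sigma(E)=\infty$ for $E>E_c$, Lemma \ref{LEM:PS} produces a critical pair. It also shows that the set of critical pairs is sequentially compact modulo symmetries.

We now fix the symmetries. Call $\phi=(\phi_0,\phi_1)\ne0$ \emph{normalized} if the unit ball centered at the origin carries exactly half of the measure $(|\nabla\phi_0|^2+\phi_1^2)dx$, and no unit ball carries more. Every $\phi\neq0$ can be normalized by a symmetry. On a compact subset of $\HH\setminus\{0\}$, the parameters $|x_0|$ and $|\log r|$ of all normalizing symmetries are bounded. It follows that the set $\K$ of normalized critical pairs is compact.

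By compactness and Lemma \ref{LEM:conv}, there are $\delta,R_1,c_1>0$ with the following properties. Every solution with data in $\K$ exists on $[0,\delta]$, the states $\vec u(t)$ of these solutions for $t\in[0,\delta]$ form a compact subset of $\HH\setminus\{0\}$, and
\[
\int_0^\delta\int_{|x|\le R_1}u^6\,dx\,dt\ge c_1 .
\]

Let $u$ be the solution associated with a critical pair $(m,\phi)$. Set $t_0=0$. Inductively, let $(x_k,r_k)$ be the parameters of a symmetry that normalizes $\vec u(t_k)$, and set $t_{k+1}=t_k+\delta r_k$. We write $x_k=(y_k,z_k)$. Then, for all $k\ge0$,
\begin{equation}\label{chain}
|x_{k+1}-x_k|\les r_k,\qquad\int_{t_k}^{t_{k+1}}\int_{|x-x_k|\le R_1r_k}u^6\,dx\,dt\ge c_1r_k .
\end{equation}

The next two subsections use multiplier identities, which are justified as follows. One first proves them for the linear equation with data in $H^2\times H^1$ and a source in $C^1_tL^2_x$. They extend to data in $\HH$ and sources in $L^1_tL^2_x$ by the energy estimate and Hardy's inequality. One then takes the source $-\beta u^5$ and integrates by parts in $x$. This is legitimate because $u(t)\in L^{10}\cap\dot H^1$ for almost every $t$.

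\subsection{Flat case}

\begin{lemma}\label{LEM:flat}
There is no critical pair with a flat medium.
\end{lemma}

\begin{proof}
Translate so that $m$ is constant on each side of $\Gamma=\{z=0\}$. Undoing the change of variable from Section \ref{SEC:2}, we may work with \eqref{NLW}, where $\rho,a,\beta$ are constant on each side of $\Gamma$. This changes distances by a bounded factor.

Let $x_*\in\Gamma$ and $\varphi=(|x-x_*|^2+\eps^2)^{1/2}$. We use the Morawetz multiplier \cite{Mor}
\[
Mu=\nabla\varphi\cdot\nabla u+\tfrac12(\Delta\varphi)u .
\]
On $\Gamma$ we have $\dd_z\varphi=\dd_z\Delta\varphi=0$. Hence $Mu$ has no jump across $\Gamma$, and integration by parts produces no interface terms. We obtain
\[
\frac d{dt}\int\rho\,\dd_tu\,Mu\,dx=-\int\Big(a\nabla^2\varphi(\nabla u,\nabla u)-\frac a4(\Delta^2\varphi)u^2+\frac\beta3(\Delta\varphi)u^6\Big)dx .
\]
Here $\nabla^2\varphi\ge0$, $\Delta^2\varphi\le0$, and $\Delta\varphi\ge2/\varphi$. By Hardy's inequality, $\|Mu\|_2\les\|\nabla u\|_2$. Letting $\eps\to0$, we find that $\iint u^6|x-x_*|^{-1}dx\,dt\les E_c$. By \eqref{chain},
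\begin{equation}\label{Mor}
\sum_k\frac{t_{k+1}-t_k}{|x_k-x_*|+r_k}<\infty .
\end{equation}
If $m$ is constant, this holds for every $x_*\in\R^3$.

Let $T=\lim t_k$. If $T=\infty$, then $|x_k-x_*|+r_k\les1+t_{k+1}$ by \eqref{chain}. This contradicts \eqref{Mor}, since $\sum(t_{k+1}-t_k)/(1+t_{k+1})=\infty$.

If $T<\infty$, then $x_k$ converges to some $x_\infty$, and $|x_k-x_\infty|+r_k\les T-t_k$. Since $\sum(t_{k+1}-t_k)/(T-t_k)=\infty$, this contradicts \eqref{Mor} if $m$ is constant or $x_\infty\in\Gamma$. In particular, constant media are excluded. Finally, if $x_\infty\notin\Gamma$, then the media $m(z_k+r_k\,\cdot)$ converge to a constant one. The compactness of $\K$ then yields a critical pair with a constant medium, which we have just excluded.
\end{proof}

\subsection{General case}

\begin{lemma}\label{LEM:gen}
There is no critical pair.
\end{lemma}

\begin{proof}
By Lemmas \ref{LEM:M} and \ref{LEM:flat}, we may assume that $m=m_0$. The sequence $|z_k|+|\log r_k|$ is bounded, since otherwise the compactness of $\K$ would give a critical pair with a flat medium. Hence $t_{k+1}-t_k\sim1$ and $|x_{k+1}-x_k|\les1$. Moreover, the functions $\vec u(t,x_k+\cdot)$ with $k\ge0$ and $t\in[t_k,t_{k+1}]$ form a precompact subset of $\HH$. Therefore
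\[
\eps(R):=\sup_k\sup_{t\in[t_k,t_{k+1}]}\int_{|x-x_k|\ge R/2}\Big(|\nabla_{t,x}u|^2+u^6+\frac{u^2}{|x-x_k|^2}\Big)dx\longrightarrow0
\]
as $R\to\infty$.

Let $\dd_1$ be the derivative in the first horizontal direction $e_1$. After a rotation of $\R^2_y$, the conserved momentum satisfies
\begin{equation}\label{mom}
\int\rho\,\dd_tu\,\dd_1u\,dx=0 .
\end{equation}
Take $\zeta\in C_c^\infty(\{|x|<2\})$ equal to one on $\{|x|\le1\}$, and set
\[
Z_k=\big((x-x_k)\cdot e_1\big)\,\zeta\Big(\frac{x-x_k}R\Big),\qquad V_k(t)=\int\rho\,\dd_tu\,\Big(Z_k\dd_1u+\frac12(\dd_1Z_k)u\Big)dx .
\]
Then $|V_k|\les R$. Since the coefficients commute with $\dd_1$, we have
\[
V_k'=-\int\Big(b\,(\dd_1Z_k)(\dd_1u)^2+\frac\beta3(\dd_1Z_k)u^6\Big)dx+O(\eps(R))\le-\int\frac\beta3u^6\,dx+O(\eps(R))
\]
for $t\in[t_k,t_{k+1}]$.

For large $R$, the difference $Z_{k+1}-Z_k$ is constant on $\{|x-x_k|\le R/2\}$. It is $O(1)$ everywhere, its gradient is $O(1/R)$, and it vanishes for $|x-x_k|\ge3R$. Hence \eqref{mom} gives
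\[
V_{k+1}(t_{k+1})-V_k(t_{k+1})=O(\eps(R)).
\]
Summing over $0\le k<N$ and using \eqref{chain}, we obtain $N\les R+N\eps(R)$. This is false if we choose $R$ large and then let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}
Lemma \ref{LEM:gen} contradicts the existence of a critical pair. Thus $E_c=\infty$, and Part (ii) follows from Lemma \ref{LEM:LWP}.

For Part (i), we use finite speed of propagation. The linear equation associated with \eqref{NLW} has speed at most $\Lambda$, by the local energy inequality. By Picard iteration, the restriction of a solution of \eqref{NLW} to a backward cone of speed $\Lambda$ therefore depends only on the data and the coefficients in its base.

Suppose that a maximal solution $u$ has forward lifespan $T<\infty$. Choose $R$ so large that $\phi$ agrees on $\{|x|\ge R\}$ with data of small $\HH$-norm. On $\{|x|\ge R+\Lambda t\}$, the solution $u$ agrees with a small global solution. Next, replace the coefficients by constants for $|z|>R+2\Lambda T$. On $\{|x|\le R+\Lambda T\}$, the solution $u$ agrees with the solution of this modified problem, to which Part (ii) applies. Hence $\|u\|_{S([0,T))}<\infty$, which contradicts Lemma \ref{LEM:LWP}\,(i). Negative times are treated in the same way. Uniqueness and continuous dependence are contained in Lemma \ref{LEM:LWP}.\qed

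\appendix
\section{On the dispersion relation of guided modes}

Here we prove the non-resonance statement used in Proposition \ref{PROP:mean}.

\begin{lemma}\label{LEM:res}
Let $m\in\M$. For almost every $(\kappa_1,\kappa_2,\kappa_3)\in(0,\infty)^3$ with $\kappa_4:=\kappa_1-\kappa_2+\kappa_3>0$, there are no eigenvalues $\tau_j$ of $\sqrt{L(\kappa_j^2)}$, $1\le j\le4$, satisfying $\tau_1-\tau_2+\tau_3-\tau_4=0$.
\end{lemma}

\begin{proof}
The medium is constant on $(-\infty,-R)$ and on $(R,\infty)$ for some $R$. Let $c_\pm=c(\pm\infty)$ and $c_*=\min(c_+,c_-)$. An eigenfunction $\theta$ satisfies
\[
-\theta''+(b\kappa^2-\rho\tau^2)\theta=0 .
\]
It can be square integrable only if $\tau<c_*\kappa$. For a flat medium this makes $b\kappa^2-\rho\tau^2$ positive everywhere, so there are no eigenvalues.

In general, the essential spectrum of $L(\kappa^2)$ is $[c_*^2\kappa^2,\infty)$, and the eigenvalues below it are simple. Let $\tau_n(\kappa)^2$ be the $n$th min-max value. It is continuous in $\kappa$, and $\tau_n(\kappa)/\kappa$ is non-increasing. Thus the set where $\tau_n(\kappa)<c_*\kappa$ is empty or is an interval $(\kappa_n^*,\infty)$. On this interval $\tau_n$ is real analytic, by perturbation theory for simple eigenvalues.

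Suppose that the lemma fails. Then for some $n_1,\dots,n_4$, the real analytic function
\[
\tau_{n_1}(\kappa_1)-\tau_{n_2}(\kappa_2)+\tau_{n_3}(\kappa_3)-\tau_{n_4}(\kappa_1-\kappa_2+\kappa_3)
\]
vanishes on a set of positive measure. Its domain is convex, so it vanishes identically. Applying $\dd_{\kappa_1}\dd_{\kappa_3}$ shows that the branch $\tau=\tau_{n_4}$ is affine. Write $\tau=\tau_0+v\kappa$ on $(\kappa^*,\infty)$, where $\kappa^*=\kappa^*_{n_4}$.

Normalize the real eigenfunction by $\int\rho\theta^2dz=1$. The eigenvalue equation and its derivative in $\kappa$ give
\begin{equation}\label{FH}
\tau^2=\int(\theta')^2dz+\kappa^2\int b\theta^2dz,\qquad\tau v=\kappa\int b\theta^2dz .
\end{equation}
Hence $\tau>v\kappa$, that is, $\tau_0>0$. Since $\tau<c_*\kappa$ on the branch, it follows that $\kappa^*>0$. By continuity, $\tau(\kappa^*)=c_*\kappa^*$, and so $v<c_*$.

Now let $\kappa\downarrow\kappa^*$, and assume for definiteness that $c_+=c_*$. For $z\ge R$ we have $\theta(z)=\theta(R)e^{-\gamma(z-R)}$ with $\gamma\to0$. The normalization forces $\theta(R)\to0$ and $\theta'(R)\to0$. By the differential equation, $\theta\to0$ uniformly on $[-R,R]$. If $c_->c_*$, the decay rate on $(-\infty,-R)$ stays bounded below, and the mass of $\theta$ there also tends to zero. Thus the mass concentrates where $b/\rho=c_*^2$, and $\int b\theta^2dz\to c_*^2$. The second identity in \eqref{FH} then gives $v=c_*$, which is a contradiction.
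\end{proof}

\end{document}
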